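\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caT}{\mathcal{T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{A short proof of Weil-Petersson convexity for the distance between horocycles\footnote{Mathematics Subject Classification Primary: 32G15; Secondary: 30F45, 30F60.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wolpert proved that the distance between horocycles is strictly convex along Weil-Petersson geodesics, with a Hessian bound that is uniform over surfaces without short closed geodesics. We give a short proof. The distance is an increasing convex function of the length of a single closed geodesic on the same surface. The Hessian of that length is bounded below using Stokes' theorem and the Schwarz lemma.
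\end{abstract}

\section{Introduction}

Fix a genus $g$ and a number $n>0$ of punctures with $2g-2+n>0$, and write $\caT$ for the corresponding Teichm\"uller space with its Weil-Petersson (WP) metric. A closed geodesic $\alpha$ determines a length function $\ell_\alpha$ on $\caT$. A geodesic $\omega$ between cusps determines a function $\delta_\omega$, the distance along $\omega$ between horocycles of prescribed lengths. Up to an additive constant, $\delta_\omega$ is twice the logarithm of Penner's lambda length \cite{Pen}. Wolpert showed that $\ell_\alpha$ is strictly convex along WP geodesics \cite{Wl87,Wl08}. Answering a question of Minsky, he then showed the same for $\delta_\omega$, and bounded its Hessian below by a multiple of the WP pairing, the multiple depending on a lower bound for the lengths of closed geodesics \cite[Theorem 6.1]{Wl09}. We reprove this result, including the bound, as Theorem \ref{main}.

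Two earlier proofs are known to us, and both reach $\delta_\omega$ through a limit. Wolpert doubles the surface across its cusps and opens the resulting nodes. He then needs an expansion of the WP connection near the boundary of $\caT$, and an approximation theorem for geodesics in boundary strata. The simpler proof, and the closest to ours, is due to Wolf \cite{Wolf}. He derives a formula for $\hess\ell_\alpha$ from a harmonic map expansion of the metric, the second variation of arclength and an inhomogeneous Jacobi equation. He then adapts the derivation to a sequence of segments exhausting $\omega$ and passes to the limit.

No approximation of $\omega$ is necessary. A product of two matrices shows that for each $\omega$ there is a closed geodesic $\alpha$ on the same surface with
\[
\delta_\omega=2\log\cosh(\ell_\alpha/4)+\mbox{constant}
\]
on all of $\caT$. Since $\log\cosh$ is increasing and convex on the positive reals, the convexity of $\ell_\alpha$ passes to $\delta_\omega$. Trace identities of this kind are classical, and closed curves like $\alpha$ are attached to arcs in \cite{BPT}, for example. We do not know of an earlier application to WP convexity.

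We also prove the required bound for closed geodesics,
\[
\hess\ell_\alpha[\mu,\mu]\ge\frac13\int_\alpha|\mu|^2\,ds .
\]
The inequality is Wolf's \cite[Corollary 5.2]{Wolf}, and we borrow his use of $|\mu|^2$ as a subsolution \cite[Lemma 5.1]{Wolf}. In place of his second variation calculation we take the exterior derivative of one explicit $1$-form. Stokes' theorem then bounds the lengths of all competing curves at once, so that the variation of the geodesic never has to be computed. The argument does not recover Wolf's exact formula, which the theorem does not require.

Section \ref{basics} states the classical facts that we use and estimates harmonic Beltrami differentials along closed geodesics. Section \ref{closed} bounds the Hessian of geodesic-length. Section \ref{horo} contains the trace identity and the main theorem.

\section{Cusp regions and harmonic Beltrami differentials}
\label{basics}

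Let $R=\mathbb H/\Gamma$ represent a point of $\caT$, with hyperbolic metric $ds^2$ of curvature $-1$. Tangent vectors at $R$ are the harmonic Beltrami differentials $\mu=\overline\varphi\,(ds^2)^{-1}$, where $\varphi$ is a holomorphic quadratic differential with at worst simple poles at the punctures. The WP pairing is $\langle\mu,\mu\rangle=\int_R|\mu|^2dA$. For real $t$ with $|t|\,\|\mu\|_\infty<1$, let $R_t$ be the surface $R$ with the conformal structure $|dz+t\mu\,d\bar z|$, and let $ds_t^2$ be its complete hyperbolic metric. Closed geodesics need not be simple or primitive. Their lengths are smooth functions on $\caT$.

Apart from the basic theory of quasiconformal maps \cite{AB}, we use three classical facts.

\begin{itemize}
\item[(A)] {\em Cusp regions} \cite[Theorem 4.4.6]{Bus}. If the stabilizer of a cusp is generated by $z\mapsto z+1$, then the quotient of $\{\im z>1/2\}$ by the stabilizer embeds in $R$. These regions, bounded by horocycles of length $2$, are disjoint for distinct cusps.
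\item[(B)] {\em Normal coordinates} \cite{Ah61}; see also \cite[Section 2.3]{Wl08}. The path $R_t$ has zero WP acceleration at $t=0$. Thus $\hess f[\mu,\mu]=\frac{d^2}{dt^2}f(R_t)|_{t=0}$ for a smooth function $f$ on $\caT$.
\item[(C)] {\em The Ahlfors-Schwarz lemma} \cite{Ah38}. If a smooth conformal metric $d\sigma^2$ on a hyperbolic Riemann surface has curvature at most $-k<0$, then $k\,d\sigma^2$ is at most the complete hyperbolic metric.
\end{itemize}

The {\em core} of $R$ is the compact connected set left after removing the open cusp regions bounded by horocycles of length $1$. Every closed geodesic meets the core. In a cusp coordinate $z=x+iy$, the coefficient $\varphi$ is a holomorphic function of $e^{2\pi iz}$ vanishing at the origin. For $y\ge1$ the maximum principle gives
\[
|\mu|=y^2|\varphi|\le y^2e^{-2\pi(y-1)}\max_{y=1}|\varphi|\le\max_{y=1}|\mu| .
\]
Hence $|\mu|$ is bounded and attains its maximum on the core.

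\begin{lemma}
\label{unif}
For each $\epsilon>0$ there is a constant $m=m(g,n,\epsilon)>0$ with the following property. If all closed geodesics of $R$ have length at least $\epsilon$, then
\[
\int_\alpha|\mu|^2\,ds\ge m\,\langle\mu,\mu\rangle
\]
for every closed geodesic $\alpha$ and every harmonic Beltrami differential $\mu$.
\end{lemma}

\prf We first recall why the core has bounded diameter. A lift of a point of the core is moved at least $\epsilon$ by each hyperbolic element of $\Gamma$, and at least $2\operatorname{arcsinh}\frac12>\frac12$ by each parabolic element. So discs of radius $r=\min\{\epsilon/2,1/4\}$ centered in the core are embedded. A maximal $2r$-separated subset of the core therefore has at most $N=\area(R)/\pi r^2$ points. The discs of radius $2r$ about these points cover the core, which is connected and so has diameter at most $D=4rN$. Since $\area(R)=2\pi(2g-2+n)$, the number $D$ depends only on $g,n,\epsilon$.

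Let $\mathcal K$ be the set of functions $\nu=y^2\overline\varphi$ on $\mathbb H$, with $\varphi$ holomorphic, such that $|\nu|\le1$ everywhere and $|\nu|=1$ at some point within distance $D$ of $i$. By Montel's theorem $\mathcal K$ is compact for locally uniform convergence. The integral of $|\nu|^2ds$ over the segment from $i$ to $ie^\epsilon$ is continuous on $\mathcal K$. It is positive, since a nonzero holomorphic function cannot vanish on a segment. Let $m_0>0$ be its minimum.

Given $\alpha$ and $\mu\ne0$, uniformize $R$ so that the imaginary axis covers $\alpha$ and $i$ lies over a point of the core. Then $\mu/\|\mu\|_\infty$ lifts to an element of $\mathcal K$. As $\ell_\alpha\ge\epsilon$,
\[
\int_\alpha|\mu|^2ds\ge m_0\|\mu\|_\infty^2\ge\frac{m_0}{\area(R)}\,\langle\mu,\mu\rangle. \tag*{\qedsymbol}
\]

\section{A lower bound for the Hessian of geodesic-length}
\label{closed}

Fix a harmonic Beltrami differential $\mu$ and a closed geodesic $\alpha$ of length $\ell$ on $R$. The annular cover of $R$ associated to $\alpha$ is
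\[
\caA=\mathbb S/\langle z\mapsto z+\ell\rangle,\qquad
\mathbb S=\{z=x+iy\mid |y|<\pi/2\},\qquad ds=\sec y\,|dz| .
\]
Here $\alpha$ lifts to the circle $y=0$, and $\mu=\cos^2y\;\overline\varphi$ with $\varphi$ holomorphic. For $|t|\,\|\mu\|_\infty<1$ consider the complex $1$-form
\[
\theta=\sec y\,(dz+t\mu\,d\bar z)=\sec y\,dz+t\cos y\;\overline\varphi\,d\bar z .
\]
The metric $|\theta|^2$ is conformal to $ds_t^2$. Since $\overline\varphi\,d\bar z$ is closed,
\begin{equation}
\label{dtheta}
d\theta=\tan y\,\sec y\,(1-t\mu)\,dy\wedge dx=i\tan y\,dx\wedge\theta .
\end{equation}
The first expression in (\ref{dtheta}) controls lengths in the metric $|\theta|^2$, and the second gives its curvature.

\begin{lemma}
\label{stokes}
Every smooth simple closed curve $\gamma$ in $\caA$ homotopic to $\alpha$ satisfies
\[
\int_\gamma|\theta|\ \ge\ \int_\alpha\re\theta\ =\ \ell+t\int_\alpha\re\mu\,dx .
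\]
\end{lemma}

\prf Orient $\alpha$ by increasing $x$, and orient $\gamma$ correspondingly. Choose $b<\pi/2$ with $\gamma\subset\{|y|<b\}$. Let $\chi_\gamma$ be the indicator function of the region between the circle $y=-b$ and $\gamma$, and define $\chi_\alpha$ in the same way. By Stokes' theorem and (\ref{dtheta}),
\[
\int_\gamma\re\theta-\int_\alpha\re\theta
=\iint(\chi_\gamma-\chi_\alpha)\tan y\,\sec y\,(1-t\re\mu)\,dx\,dy .
\]
The factor $\chi_\gamma-\chi_\alpha$ is nonnegative where $y>0$ and nonpositive where $y<0$, as is $\tan y$. The remaining factors are positive. So the right side is nonnegative, and the lemma follows from $|\theta|\ge\re\theta$. \qed

\begin{lemma}
\label{schwarz}
There is a constant $C$, depending on $\mu$, such that for all small $t$
\[
ds_t\ \ge\ (1-C|t|^3)\Bigl(1+\frac{t^2}{6}|\mu|^2\Bigr)|\theta| .
\]
\end{lemma}

\prf Put $w=|\mu|^2$. By (\ref{dtheta}), the orthonormal coframe $(\re\theta,\im\theta)$ has connection form $\tan y\,dx$ for every $t$. The exterior derivative of this form is $-\sec^2y\,dx\wedge dy$, while the area form of $|\theta|^2$ is $(1-t^2w)\sec^2y\,dx\wedge dy$. Hence $|\theta|^2$ has curvature $-1/(1-t^2w)$. (This is a case of a well-known formula for metrics deformed by a Codazzi tensor; see \cite{KS,BS}.)

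Let $\Delta=\cos^2y\,(\partial_x^2+\partial_y^2)$ be the hyperbolic Laplacian. Since $w=\cos^4y\,|\varphi|^2$, we have $\Delta\log w=-4$ wherever $w>0$. At such points $\Delta w=-4w+|\nabla w|^2/w$, and at a zero $w$ has a minimum. Therefore
\[
\Delta w+4w\ge0\quad\mbox{everywhere.}
\]

Let $\Delta_t$ be the Laplacian of $|\theta|^2$. In a unit disc coordinate centered at any point of $\mathbb S$, the Cauchy estimates bound the derivatives of $\mu$ at the center in terms of $\|\mu\|_\infty$. Thus $\Delta w$ is bounded and $\Delta_tw=\Delta w+O(|t|)$, uniformly on $\caA$. The metric $e^{t^2w/3}|\theta|^2$ consequently has curvature
\[
e^{-t^2w/3}\Bigl(\frac{-1}{1-t^2w}-\frac{t^2}{6}\Delta_tw\Bigr)
=-1-\frac{t^2}{6}(\Delta w+4w)+O(|t|^3)\ \le\ -1+C|t|^3 .
\]
By (C), $ds_t^2\ge(1-C|t|^3)\,e^{t^2w/3}|\theta|^2$. Taking square roots gives the lemma. \qed

\begin{theorem}
\label{hessl}
For every closed geodesic $\alpha$ and harmonic Beltrami differential $\mu$,
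\[
\hess\ell_\alpha[\mu,\mu]\ge\frac13\int_\alpha|\mu|^2\,ds .
\]
\end{theorem}

\prf Let $\alpha_t$ be the simple closed geodesic of the annulus $(\caA,ds_t^2)$. Its length is $\ell(t)=\ell_\alpha(R_t)$. It is covered by $f_t^{-1}(\mathbb R)$, where $f_t$ is the quasiconformal self-map of $\mathbb S$ with Beltrami coefficient $t\mu$ that fixes $\pm\infty$ and $i\pi/2$. As $t\to0$, the maps $f_t^{-1}$ tend to the identity locally uniformly, and $\ell(t)\to\ell$. So $\alpha_t$ lies in a band $|y|\le\eta_t$ with $\eta_t\to0$. The curve $\alpha_t$ meets every vertical segment of this band, and $|\theta|\ge(1-|t|\,\|\mu\|_\infty)|dx|$. Hence
\[
\int_{\alpha_t}|\mu|^2|\theta|\ \ge\ (1-|t|\,\|\mu\|_\infty)\int_0^\ell\min_{|y|\le\eta_t}|\mu(x+iy)|^2\,dx\ =\ \int_\alpha|\mu|^2ds+o(1).
\]
Now integrate the inequality of Lemma \ref{schwarz} over $\alpha_t$, and apply Lemma \ref{stokes} with $\gamma=\alpha_t$. The result is
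\[
\ell(t)\ \ge\ \ell+t\int_\alpha\re\mu\,dx+\frac{t^2}{6}\int_\alpha|\mu|^2ds+o(t^2).
\]
Adding the inequalities for $t$ and $-t$ shows that $\ell''(0)\ge\frac13\int_\alpha|\mu|^2ds$. By (B), $\ell''(0)$ is the Hessian. \qed

\section{The trace identity and convexity}
\label{horo}

Let $\omega$ be a geodesic between cusps. It need not be simple, and the two cusps may coincide. Fix horocycle lengths $h,h'\in(0,2]$ for its two ends. Then $\delta_\omega$ is the distance between the corresponding horocycles centered at the endpoints of a lift of $\omega$. The marking makes $\delta_\omega$ a function on $\caT$.

\begin{lemma}
\label{trace}
There is a free homotopy class $\alpha$, represented by a closed geodesic, such that on all of $\caT$
\[
\delta_\omega=2\log\cosh\frac{\ell_\alpha}{4}+\log\frac{2}{hh'}
\qquad\mbox{and}\qquad \cosh^2\frac{\ell_\alpha}{4}\ge2 .
\]
\end{lemma}

\prf Conjugate $\Gamma$ so that the imaginary axis is a lift of $\omega$, and the stabilizers of $\infty$ and $0$ are generated by
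\[
P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad c>0 .
\]
By continuity, the same two elements of the fundamental group can be put in this form at every point of $\caT$, with $c$ a positive function on $\caT$.

The horocycle of length $h$ at $\infty$ meets the imaginary axis at $i/h$. In the coordinate $-1/z$ the map $Q$ is translation by $-c$, so the horocycle of length $h'$ at $0$ meets the axis at $ih'/c$. For $h=h'=2$ the open horoballs are disjoint by (A), which gives $c\ge4$. In general
\[
\delta_\omega=\log\frac{c}{hh'} .
\]
The element $P^2Q^{-1}$ has trace $2-2c\le-6$ and so is hyperbolic. Let $\alpha$ be its class. Then $\cosh(\ell_\alpha/2)=c-1$, that is, $c=2\cosh^2(\ell_\alpha/4)$. Both assertions follow. \qed

\begin{theorem}
\label{main}
For every geodesic $\omega$ between cusps and every choice of horocycle lengths at most $2$, the function $\delta_\omega$ is strictly convex along WP geodesics in $\caT$. At a surface whose closed geodesics all have length at least $\epsilon$,
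\[
\hess\delta_\omega[\mu,\mu]\ \ge\ \frac m9\,\langle\mu,\mu\rangle
\]
for all tangent vectors $\mu$. Here $m=m(g,n,\epsilon)>0$ is independent of the surface, of $\omega$ and of the horocycle lengths.
\end{theorem}

\prf Take $\alpha$ as in Lemma \ref{trace}. Then $\tanh(\ell_\alpha/4)\ge1/\sqrt2>2/3$, and the chain rule gives
\[
\hess\delta_\omega=\frac12\tanh\frac{\ell_\alpha}{4}\,\hess\ell_\alpha+\frac18\operatorname{sech}^2\frac{\ell_\alpha}{4}\;d\ell_\alpha\otimes d\ell_\alpha .
\]
The last term is nonnegative. By Theorem \ref{hessl} and Lemma \ref{unif},
\[
\hess\delta_\omega[\mu,\mu]\ \ge\ \frac19\int_\alpha|\mu|^2ds\ \ge\ \frac m9\,\langle\mu,\mu\rangle .
\]
Every surface satisfies the length hypothesis for some $\epsilon>0$. So the Hessian is positive definite throughout $\caT$, and $\delta_\omega$ is strictly convex. \qed

\medskip

As in \cite{Wl09}, the topological type is fixed, and the constant must be allowed to depend on it. To see this, lift $\omega$ and $\mu$ to an unbranched cover of degree $d$. Along the lifted path $R_t$ the distance between horocycles changes only by an additive constant, so by (B) the Hessian is unchanged. The lower bound $\epsilon$ remains valid on the cover, while $\langle\mu,\mu\rangle$ is multiplied by $d$.

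\end{document}
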